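\documentclass[12pt]{article}
\usepackage{a4,amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lem}[thm]{LEMMA}
\newtheorem{prop}[thm]{PROPOSITION}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\infspec}{\operatorname{inf\,spec}}
\newcommand{\dG}{d\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\hh}{\mathfrak h}
\newcommand{\HB}{\mathbb H}
\newcommand{\EM}{E^{\rm MH}}
\newcommand{\EB}{E^{\rm B}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\x}{\mathbf x}
\newcommand{\bs}{\mathbf s}

\begin{document}
\title{\bf Bosonic atoms in magnetic fields of any strength:\\ the second term of the energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

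\begin{abstract}
We consider $N$ bosonic ``electrons'' and a nucleus of charge $Z$ in a homogeneous magnetic field $B$. We show that the ground state energy equals the magnetic Hartree energy plus a Bogoliubov correction, up to an error of lower order as $N\to\infty$. The expansion is uniform in $B\geq0$ and in $N/Z$ on compact subsets of $(0,\infty)$. No spectral gap is assumed, so it includes the critical charge and all charges above it, also for $B=0$. For $B\gg Z^2$ the correction is computed explicitly. If $N\geq2Z$ it is $-Z^2[\ln(B/Z^2)]^2/(4\sqrt3)$. We also show that the critical charge of magnetic Hartree theory tends to $2$ in strong fields.
\end{abstract}

\tableofcontents

\section{Introduction}

Baumgartner and Seiringer \cite{BS} found the leading term of the ground state energy of a bosonic atom in a homogeneous magnetic field. Here we determine the next term. With $\lambda=N/Z$ and $\beta=B/Z^2$, and with energies measured in units of $Z^2$, the Hamiltonian is
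\begin{equation}
H_{N,\lambda,\beta}=\sum_{i=1}^N\Big(H_{\beta,i}-\beta-\frac1{|\x_i|}\Big)+\frac\lambda N\sum_{i<j}\frac1{|\x_i-\x_j|},
\end{equation}
where $H_\beta=(-i\nabla+\frac\beta2\,\mathbf e_3\times\x)^2$. Let $E(N,\lambda,\beta)$ be the bottom of its spectrum on symmetric functions.

The {\bf leading term} is given by the magnetic Hartree energy
\begin{equation}\label{MH}
\EM(\lambda,\beta)=\min_{\|\psi\|^2\leq\lambda}\Big\{\big\la\psi,(H_\beta-\beta-|\x|^{-1})\psi\big\ra+D[|\psi|^2]\Big\},
\end{equation}
with $D[\rho]=\frac12\iint\rho(\x)\rho(\x')|\x-\x'|^{-1}$. Theorems 1.1--1.3 of \cite{BS} concern three regions: $\beta\to0$ (Region 1), $\beta$ fixed (Region 2) and $\beta\to\infty$ (Region 3). Together with \cite[Thms.~3.1, 3.6]{BS} they say that for fixed $\lambda$
\begin{equation}\label{old}
E(N,\lambda,\beta)=\frac N\lambda\EM(\lambda,\beta)+o(N\ell^2),\qquad \ell=\ln(e+\beta).
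\end{equation}
The proofs there give an error $O(N^{1/3})$ for bounded $\beta$, and $O(N^{2/3}\ell^2+N\ell)$ in Region 3. Our first result removes all dependence on $N$ from the error.

\begin{thm}[Uniform error bound]\label{T1}
For every $\lambda_0>0$ there is a constant $C$ such that, for all $N\geq1$, $0<\lambda\leq\lambda_0$ and $\beta\geq0$,
\begin{equation}
-C\ell^2\leq E(N,\lambda,\beta)-\frac N\lambda\EM(\lambda,\beta)\leq0 .
\end{equation}
\end{thm}

The {\bf second term} comes from Bogoliubov theory. Let $u>0$ be the minimizer in (\ref{MH}) and $\rho=u^2$. Its mass is $m=\min\{\lambda,\lambda_c(\beta)\}$, where $\lambda_c$ is the critical charge. With $\mu=\partial_\lambda\EM$ put
\begin{equation}
h=H_\beta-\beta-|\x|^{-1}+\rho*|\x|^{-1}-\mu .
\end{equation}
Let $K$ be the compression to $\{u\}^\perp$ of the operator with kernel $u(\x)u(\x')/|\x-\x'|$. On the Fock space over $\{u\}^\perp$ define
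\begin{gather}
\HB=\dG(h+K)+\frac12\iint K(\x,\x')\big(a^*_\x a^*_{\x'}+a_\x a_{\x'}\big)\,d\x\,d\x',\label{bog}\\
\EB(\lambda,\beta)=\infspec\HB-D[\rho]/m .
\end{gather}

\begin{thm}[Two-term asymptotics for all regions]\label{T2}
The function $\EB$ is finite and continuous. As $N\to\infty$,
\begin{equation}\label{main}
E(N,\lambda,\beta)=\frac N\lambda\EM(\lambda,\beta)+\EB(\lambda,\beta)+o(1)\,\ell^2,
\end{equation}
where $o(1)\to0$ uniformly for $\beta\in[0,\infty)$ and for $\lambda$ in compact subsets of $(0,\infty)$.
\end{thm}

In {\bf Region 3} the second term can be computed.

\begin{thm}[The second term for Region 3]\label{T3}
Let $c=\max\{1-\lambda/2,0\}$. If $N\to\infty$ and $\beta\to\infty$, at any relative speed and with $\lambda$ fixed, then
\begin{equation}
\frac{E(N,\lambda,\beta)-\frac N\lambda\EM(\lambda,\beta)}{(\ln\beta)^2}\longrightarrow\EB_\infty(\lambda),
\end{equation}
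where
\begin{equation}\label{explicit}
\EB_\infty(\lambda)=-\frac{1-c^2}{4\pi}\int_c^\infty\frac{\sigma^2+2\sigma+c^2}{(\sigma+1)(\sigma^2+\sigma+1-c^2)}\,\frac{d\sigma}{\sqrt{\sigma^2-c^2}} .
\end{equation}
In particular, $\EB_\infty(\lambda)=-1/(4\sqrt3)$ for $\lambda\geq2$.
\end{thm}

Since $\EB_\infty<0$, the order $\ell^2$ in Theorem \ref{T1} is optimal. The proofs require control of the critical charge, for which \cite[Lemmas 2.8, 2.9]{BS} give $1<\lambda_c(\beta)\leq C\ell^2$.

\begin{thm}[Limit of the critical charge]\label{T4}
The function $\lambda_c$ is continuous on $[0,\infty)$, and $\lambda_c(\beta)\to2$ as $\beta\to\infty$.
\end{thm}

{\bf Earlier work.} For $\beta=0$ the leading term is due to Benguria and Lieb \cite{BL}. The closest result to Theorem \ref{T2} is that of Lewin, Nam, Serfaty and Solovej \cite{LNSS}, who extended \cite{Se,GS} and proved (\ref{main}) for $\beta=0$ and $\lambda<\lambda_c$, as conjectured by Nam \cite{Nam}. Their abstract theorem allows a fixed magnetic field. It also gives the excitation spectrum and a rate of convergence, which we do not obtain. It assumes, however, a non-degenerate Hartree minimizer and complete condensation. The higher order expansions of \cite{BPS} need a gap as well.

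These assumptions fail in the cases that are new here. For $\lambda\geq\lambda_c$ the eigenvalue $0$ of $h$ lies at the bottom of the essential spectrum. For $\lambda>\lambda_c$ a finite fraction of the particles escapes, a situation treated to leading order in \cite{LNR}. In Region 3 the gap of $h/\ell^2$ closes for every $\lambda$, because the angular momentum sectors of the lowest Landau band become degenerate. For this region we know of no result beyond (\ref{old}) as $N\to\infty$. The high field limit at fixed $N$ is studied in \cite{BSY,BD}. It leads to a one-dimensional model with delta interactions, which has been examined numerically and in mean field theory in \cite{Br}.

The lower bound rests on three {\bf principles}:
\begin{enumerate}
\item[(i)] Large momentum transfers are controlled by a small fraction of $\dG(h)$, if one splits the one-particle space by energy and not along the condensate.
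\item[(ii)] Escaping particles contribute no self-energy, because the particle number is discrete.
\item[(iii)] What remains is a sum of squares. The uncertainty relation bounds it sharply in terms of commutators, and these depend only on the leading order of the state.
\end{enumerate}
In particular, we never need a bound of order one on the number of excited particles.

Section \ref{S2} treats Hartree theory and proves Theorem \ref{T4}. Section \ref{S3} treats Bogoliubov theory without a gap and derives (\ref{explicit}). Theorems \ref{T1}--\ref{T3} are proved in Section \ref{S4}. Constants $C$ may depend on an upper bound for $\lambda$. We write $\dG(A)=\sum_iA_i$ and $\la q\ra=(1+|q|^2)^{1/2}$.

\section{Hartree theory}\label{S2}

\subsection{Definitions and known properties}

We use the following results of \cite{BS}.
\begin{enumerate}
\item[(H1)] The minimizer $u$ is unique up to a phase, positive and axially symmetric. Moreover $1<\lambda_c<\infty$, $h\geq0$ and $\ker h=\C u$ (Thms.~2.4, 2.10, Lemmas 2.7--2.9, Cor.~2.12).
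\item[(H2)] $\EM\leq0$ is convex and $C^1$ in $\lambda$, with $\mu\leq0$ and $\mu=0$ for $\lambda\geq\lambda_c$. It is continuous in $\beta$, and $\EM/\ell^2\to E^{\rm HS}(\lambda)$ as $\beta\to\infty$ (Sects.~2.1, 2.3, Thms.~3.1, 3.6).
\item[(H3)] $E(N,\lambda,\beta)\leq N\EM(\lambda,\beta)/\lambda$ (Lemma 4.1).
\end{enumerate}
Here $E^{\rm HS}(\lambda)$ is the minimum of the hyper-strong functional $\int|\psi'|^2-|\psi(0)|^2+\frac12\int|\psi|^4$ on $\R$, for $\|\psi\|^2\leq\lambda$. It was solved in \cite{LSY}: with $k=c/2$ one has $\mu=\partial_\lambda E^{\rm HS}=-k^2$ and $m=2(1-c)$, and the minimizer is
\begin{equation}\label{uHS}
u(z)=\frac{\sqrt2\,k}{\sinh(k|z|+\operatorname{artanh}c)}\quad(\lambda<2),\qquad u(z)=\frac{\sqrt2}{2+|z|}\quad(\lambda\geq2).
\end{equation}

{\bf Scaling:} Put $b=\sqrt{1+\beta}$, $\eta=\ell/b\leq1$ and $\omega=\beta/b^2$. From now on we use the coordinates $x=(y,z)=(b\x^\perp,\ell x^\parallel)$ and divide all energies by $\ell^2$. We keep the symbols $u,\rho,h,\mu,K,D,\HB$ for the scaled objects, and set $E_0=\EM/\ell^2$. The Hamiltonian becomes
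\begin{equation}
H=\sum_i\big(T_i-w(x_i)\big)+\frac1Z\sum_{i<j}w(x_i-x_j),\qquad T=\pi_z^2+\eta^{-2}(\pi_\perp^2-\omega),
\end{equation}
where $\boldsymbol\pi=(\pi_\perp,\pi_z)=-i\nabla+\frac\omega2\mathbf e_3\times x$ satisfies $\boldsymbol\pi^2\leq1+T$, and
\begin{equation}
w(x)=\frac1{\ell\sqrt{z^2+\eta^2|y|^2}}=\int e^{iqx}d\nu(q),\qquad d\nu=\frac{d^3q}{2\pi^2\ell\,(|q_\perp|^2+\eta^2q_z^2)} .
\end{equation}
With $\hat\rho(q)=\int e^{iqx}\rho$ we have $D[\rho]=\frac12\int|\hat\rho|^2d\nu$.

We include $\beta=\infty$ as a value of the parameter. The one-particle space is $\hh=L^2(\R^d)$, with $d=3$ for $\beta<\infty$ and $d=1$ for $\beta=\infty$. In the latter case $T=-\partial_z^2$, $w=\delta$, $d\nu=dq/2\pi$, $E_0=E^{\rm HS}$, $\lambda_c=2$, and $u$ is given by (\ref{uHS}). In all cases $h=T-w+w*\rho-\mu\geq0$ has the kernel $\C u$. We put
\[
\varphi=u/\sqrt m,\qquad Q=1-|\varphi\ra\la\varphi|,\qquad\hh_+=Q\hh,\qquad S=(1+h)^{1/2},
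\]
and split $\nu=\nu_\kappa+\nu^\kappa$ with $\nu_\kappa=e^{-|q|^2/\kappa^2}\nu$, $\kappa\geq1$.

\subsection{Bounds uniform in the field}

\begin{lem}[Uniform bounds]\label{L1}
With constants independent of $\beta\in[0,\infty]$, we have $0\leq w*\rho\leq C$ and $C^{-1}(1+T)\leq S^2\leq C(1+T)$. For every $\eps>0$ all translates of $w$ are bounded by $\eps T+C_\eps$. Moreover,
\begin{align}
\nu(\{|q-q_0|\leq R\})&\leq CR\qquad\text{for all }q_0\text{ and }R>0,\label{ball}\\
\int|\la\psi,e^{iqx}\psi'\ra|\,d\nu^\kappa(q)&\leq C\kappa^{-1/4}\|S\psi\|\,\|S\psi'\|,\label{tail}\\
|\la\psi,e^{iqx}\psi'\ra|&\leq C|q|^{-1}\big(\|S\psi\|\,\|\psi'\|+\|\psi\|\,\|S\psi'\|\big).\label{decay}
\end{align}
\end{lem}

\begin{proof}
For $\beta=\infty$, (\ref{ball}) is obvious. For $\beta<\infty$ the density of $\nu$ decreases in $|q_\perp|$ and in $|q_z|$, so the left side is at most
\[
\nu(\{|q_\perp|,|q_z|\leq R\})=\frac R{\pi\ell}\int_0^1\ln\big(1+(\eta t)^{-2}\big)dt\leq CR .
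\]
In particular $\sup_p\int\la p+q\ra^{-3/2}d\nu(q)\leq C$. Let $G(p)$ be $\la p\ra$ times the modulus of the Fourier transform of $|\psi|$. By the diamagnetic inequality, $\|G\|_2^2\leq C\la\psi,(1+T)\psi\ra$. Since $\la q\ra\leq2\la p\ra\la p+q\ra$,
\begin{align*}
\int\la q\ra^{1/4}|\la\psi,e^{iqx}\psi\ra|\,d\nu
&\leq C\iint\frac{G(p)G(p+q)}{\la p\ra^{3/4}\la p+q\ra^{3/4}}\,dp\,d\nu\\
&\leq C\iint\Big(\frac{G(p)^2}{\la p+q\ra^{3/2}}+\frac{G(p+q)^2}{\la p\ra^{3/2}}\Big)dp\,d\nu\leq C\|G\|_2^2 .
\end{align*}
Now $1-e^{-|q|^2/\kappa^2}\leq(|q|/\kappa)^{1/4}$. By polarization we get (\ref{tail}), with $(1+T)^{1/2}$ in place of $S$. Hence all translates of $w$ are bounded by $C\kappa^{-1/4}(1+T)+C\kappa$.

From $E_0\leq0$ we get $\la u,Tu\ra\leq\la u,wu\ra$, so $\la u,Tu\ra\leq C$ and $w*\rho\leq C$. Also $0\geq\mu\geq\infspec(T-w)\geq-C$. This proves the comparison of $S^2$ with $1+T$. Finally, (\ref{decay}) follows from $[q\cdot\boldsymbol\pi,e^{iqx}]=|q|^2e^{iqx}$.
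\end{proof}

\subsection{Convergence of the minimizers and of the mean field Hamiltonians}\label{S23}

Let $\lambda_n\to\lambda\in(0,\infty)$ and $\beta_n\to\beta\in[0,\infty]$, with $\beta_n<\infty$. Objects with an index $n$ belong to $(\lambda_n,\beta_n)$, and those without it to the limit.

Suppose that $\beta=\infty$. Fix $M_n\to\infty$ with $\ln M_n=o(\ell_n)$. Let
\[
\chi_j(y)\propto(y_1-iy_2)^je^{-\omega_n|y|^2/4},\qquad j\geq0,
\]
be the normalized orbitals of the lowest Landau band, and let $\Pi_n$ project onto those with $j\leq M_n$. For a vector $\psi\in\hh$ and a bounded operator $A$ on $\hh$ put
\[
\psi^{(n)}=\chi_0\otimes\psi,\qquad A^{(n)}=\Pi_n\otimes A,\qquad\mathcal C_n=\{q:|q_\perp|\leq1/M_n\}.
\]
Since $\|\,|y|\Pi_n\|^2\leq2(M_n+1)/\omega_n$, we have
\begin{equation}\label{flat}
\sup_{q\in\mathcal C_n}\|(e^{iq_\perp y}-1)\Pi_n\|\to0 .
\end{equation}
The $q_z$-marginal of $\nu_n$ on $\{|q_\perp|\leq r\}$ has the density $(2\pi\ell_n)^{-1}\ln(1+r^2/(\eta_nq_z)^2)$. This tends to $1/2\pi$ in $L^1_{\rm loc}$, both for fixed $r$ and for $r=1/M_n$. With (\ref{ball}) it follows that $\nu_{n,\kappa}(\R^3\setminus\mathcal C_n)\to0$.

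If $\beta<\infty$, we set $\psi^{(n)}=\psi$, $A^{(n)}=A$ and $\mathcal C_n=\R^3$. Then $d\nu_n/d\nu\to1$ uniformly.

In both cases we obtain
\begin{equation}\label{nuconv}
\int G_n\,d\nu_{n,\kappa}\to\int G\,d\nu_\kappa
\end{equation}
whenever $G_n,G$ are uniformly bounded and $1_{\mathcal C_n}(G_n-G)\to0$ locally uniformly. For $d=1$, $G(q)$ means $G(q_z)$.

\begin{prop}[Convergence of the Hartree data]\label{P1}
We have $\mu_n\to\mu$ and $\|u_n-u^{(n)}\|\to0$. For $\psi,\psi'\in C_c^\infty(\R^d)$ we have $\la\psi^{(n)},h_n\psi'^{(n)}\ra\to\la\psi,h\psi'\ra$. For compact $A$ and continuous $F$ vanishing at infinity,
\begin{equation}\label{res}
\|F(h_n)A^{(n)}-(F(h)A)^{(n)}\|\to0 .
\end{equation}
\end{prop}

\begin{proof}
{\it Step 1: Vague convergence.} By (H2) and convexity in $\lambda$, $E_{0,n}\to E_0$ and $\mu_n\to\mu$. Let $\mathcal E_n$ be the scaled Hartree functional. For $\|\psi\|^2\leq\lambda_n$,
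\[
\mathcal E_n[\psi]-E_{0,n}=\la\psi,h_n\psi\ra+\mu_n(\|\psi\|^2-\lambda_n)+D_n[|\psi|^2-\rho_n]\geq D_n[|\psi|^2-\rho_n].
\]
We apply this to $\psi^{(n)}$, where $\psi\in C_c^\infty(\R^d)$ and $\|\psi\|^2<\lambda$. By (\ref{tail}) and (\ref{nuconv}), the left side tends to $\mathcal E[\psi]-E_0$. Letting $\psi\to u$ in the form norm, we find for every $R$
\[
\int_{\mathcal C_n\cap\{|q|\leq R\}}|\hat\rho_n-\hat\rho|^2d\nu_n\to0 .
\]
For $\beta<\infty$ this gives $\rho_n\to\rho$ vaguely. For $\beta=\infty$ we note that $u_n$ is real, so
\begin{equation}\label{ymom}
\tfrac14\omega_n^2\int|y|^2\rho_n\leq\|\pi_\perp u_n\|^2\leq C .
\end{equation}
Thus $|\hat\rho_n(q)-\hat\rho_n(0,q_z)|\leq C|q_\perp|$, and the $z$-marginal of $\rho_n$ tends vaguely to $\rho$.

{\it Step 2: No mass escapes.} We claim that $m_n\to m$. If $\lambda\leq\lambda_c(\beta)$, this follows from Step 1 and $m_n\leq\lambda_n\to m$. Otherwise $m>1$. Write $w_n=1/(\ell_nd_n)$, where $d_n(x)=(z^2+\eta_n^2|y|^2)^{1/2}$ is a norm. There are $R$ and $m'>1$ such that $\int_{d_n\leq R}\rho_n\geq m'$ for large $n$. Hence
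\[
w_n*(\rho_n1_{d_n\leq R})\geq w_n\qquad\text{where }d_n\geq R/(m'-1).
\]
Let $t$ be large, and let $g$ be a function of $d_n$ which equals $1$ on $\Omega_t=\{t\leq d_n\leq2t\}$, vanishes outside $\{t/2\leq d_n\leq4t\}$, and has slope at most $2/t$. From $h_nu_n=0$ and $|\partial_zd_n|^2+\eta_n^{-2}|\nabla_yd_n|^2=1$ we get $\la gu_n,h_ngu_n\ra\leq C/t^2$. Since $T_n\geq0$ and $\mu_n\leq0$, this implies
\begin{equation}\label{shell}
\iint_{\Omega_t\times\Omega_t}\rho_n(x)w_n(x-x')\rho_n(x')\leq C/t^2 .
\end{equation}
If $\beta<\infty$, then $w_n\geq1/(4\ell_nt)$ in this integral, so the mass in $\Omega_t$ is $O(t^{-1/2})$.

If $\beta=\infty$, let $s=\sqrt{\eta_n}$. By (\ref{ymom}), the total mass outside the tube $|y|\leq1/s$ tends to zero. Let $m_t$ be the mass in the part of $\Omega_t$ inside the tube. There
\[
\ell_nw_n(x-x')\geq\frac1{|z-z'|+2s}\geq\int_s^t1_{|z-z'|\leq v}\,\frac{dv}{9v^2}.
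\]
Cover $[-2t,2t]$ by at most $5t/v$ intervals of length $v$ and use the Cauchy--Schwarz inequality. This bounds the left side of (\ref{shell}) from below by $m_t^2\ln(t/s)/(45\ell_nt)$. Since $\ln(1/s)/\ell_n\to1/4$, we again get $m_t=O(t^{-1/2})$. In both cases, summing over dyadic $t$ proves tightness, and hence the claim.

{\it Step 3: Convergence of $u_n$.} For $\beta<\infty$ the functions $u_n>0$ are bounded in $H^1$, so Steps 1 and 2 and Rellich's theorem give $u_n\to u$. For $\beta=\infty$ we have $T_n\geq2\omega_n/\eta_n^2$ on the higher Landau bands. By axial symmetry, $u_n=\chi_0\otimes v_n+o(1)$ in $L^2$, with $v_n\geq0$ bounded in $H^1(\R)$. The same argument gives $v_n\to u$.

{\it Step 4: Convergence of $h_n$.} If $\beta<\infty$, then $w_n*\rho_n\to w*\rho$ pointwise and boundedly, by (\ref{tail}) and (\ref{nuconv}). So $h_n\psi\to h\psi$ on the core $C_c^\infty$, which implies the remaining claims.

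Let $\beta=\infty$. By (\ref{tail}), (\ref{flat}) and the convergence of the marginals of $\nu_n$,
\begin{equation}\label{formconv}
|\la\chi_j\otimes\psi,h_n\chi_j\otimes\psi'\ra-\la\psi,h\psi'\ra|\leq o(1)\|\psi\|_{H^1}\|\psi'\|_{H^1},
\end{equation}
uniformly in $j\leq M_n$. Fix $\psi\in\hh$, put $\psi'=(1+h)^{-1}\psi$, and consider
\[
\xi=(1+h_n)^{-1}(\chi_j\otimes\psi)-\chi_j\otimes\psi'.
\]
Angular momentum is conserved, so $\xi=\chi_j\otimes\xi_0+\xi_1$ with $\xi_1$ in the higher bands. In the identity
\[
\|S_n\xi\|^2=\la\xi,\chi_j\otimes\psi\ra-\la\xi,(1+h_n)\chi_j\otimes\psi'\ra,
\]
the part with $\xi_0$ is $o(1)\|S_n\xi\|$ by (\ref{formconv}). The part with $\xi_1$ involves only the potentials, and is at most $C\|(1+w_n)^{1/2}\xi_1\|$. This is also $o(1)\|S_n\xi\|$, because $w_n\leq\eps T_n+C_\eps$ and $\|\xi_1\|\leq C\eta_n\|S_n\xi\|$. So $\xi\to0$ uniformly in $j$. Different $j$ belong to orthogonal sectors, and we obtain (\ref{res}) for $F(t)=1/(1+t)$. The functions $F$ for which (\ref{res}) holds form a closed algebra, so the Stone--Weierstrass theorem completes the proof.
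\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Take $\lambda_n=\lambda>\lambda_c(\beta)$. Then $\min\{\lambda,\lambda_c(\beta_n)\}=m_n\to m=\lambda_c(\beta)$.
\end{proof}

\section{Bogoliubov theory}\label{S3}

\subsection{Sums of squares}

In this section $\lambda>0$ and $\beta\in[0,\infty]$ are fixed. Choose an orthonormal basis $G_l\in C_c(\R^d)$ of $L^2(\nu)$ with $G_l(-q)=\overline{G_l(q)}$. For $1\leq\kappa\leq\infty$ define the real functions
\begin{equation}
f_l^\kappa(x)=\int\overline{G_l(q)}\,e^{iqx-|q|^2/2\kappa^2}d\nu(q),\qquad s_l^\kappa=Qf_l^\kappa u .
\end{equation}
Then $s_l^\kappa\to s_l^\infty$ as $\kappa\to\infty$. By Parseval's identity,
\begin{equation}\label{parseval}
\sum_l|s_l^\kappa\ra\la s_l^\kappa|=\int|Qe^{iqx}u\ra\la Qe^{iqx}u|\,d\nu_\kappa\leq K\leq\|w*\rho\|_\infty ,
\end{equation}
and the sum equals $K$ for $\kappa=\infty$. With $\Xi(s)=a(s)+a^*(s)$ and $\theta>0$, let
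\begin{equation}
\HB(\theta,\kappa)=\theta\,\dG(h)+\frac12\sum_l\big(\Xi(s_l^\kappa)^2-\|s_l^\kappa\|^2\big).
\end{equation}
Thus $\HB(1,\infty)=\HB$. All such expressions are quadratic forms on the span of the finite symmetric products of vectors in $\hh_+\cap D(S)$, and $\infspec$ denotes the infimum of the form. We put
\[
\mathsf E(\theta,\kappa)=\infspec\HB(\theta,\kappa),\qquad e^{\rm B}(\lambda,\beta)=\mathsf E(1,\infty)-D[\rho]/m .
\]
For $\beta<\infty$ we have $e^{\rm B}=\EB/\ell^2$.

The next lemma is a standard form of Robertson's uncertainty relation \cite{Ro}. For the use of uncertainty relations for density fluctuations of Bose systems, see \cite{PS}. We write $\|\cdot\|_1$ for the trace norm.

\begin{lem}[Uncertainty relation]\label{L2}
Let $Y_1,\dots,Y_r$ be symmetric operators, $\Psi$ a vector in their domains, and $\Omega_{ij}=\im\la Y_i\Psi,Y_j\Psi\ra$. Then
\[
\sum_i\|Y_i\Psi\|^2\geq\|\Omega\|_1 .
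\]
If $Y_i=\Xi(v_i)$ on a Fock space and $\|\Psi\|=1$, then $\Omega_{ij}=\im\la v_i,v_j\ra$, and $\infspec\sum_iY_i^2=\|\Omega\|_1$.
\end{lem}

\begin{proof}
If $\Gamma\geq0$ is the Gram matrix of the $Y_i\Psi$, then $\|\Omega\|_1=\frac12\|\Gamma-\bar\Gamma\|_1\leq\Tr\Gamma$. In the second case, a real orthogonal transformation of the $Y_i$ leaves $\sum Y_i^2$ unchanged and reduces $\Omega$ to $2\times2$ blocks and zeros. The sum then consists of independent harmonic oscillators, with total ground state energy $\|\Omega\|_1$, and of squares of further commuting coordinates, with infimum zero.
\end{proof}

For a sequence $\bs=(s_l)$ in $\hh_+$ with $\sum\|s_l\|^2<\infty$, let
\[
\mathsf G(\theta,\bs)=\infspec\Big(\theta\,\dG(h)+\frac12\sum_l\Xi(s_l)^2\Big)\leq\frac12\sum_l\|s_l\|^2 .
\]
Call a finite family $\mathbf v=(v_j)$ {\it admissible} if $\sum_j|v_j\ra\la v_j|\leq h$ and all $v_j$ lie in the spectral subspace of $h$ for a compact subset of $(0,\infty)$. Put
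\begin{equation}\label{Gfin}
\mathsf G_{\mathbf v,L}(\theta,\bs)=\infspec\Big(\theta\sum_ja^*(v_j)a(v_j)+\frac12\sum_{l\leq L}\Xi(s_l)^2\Big).
\end{equation}
Since $a^*(v)a(v)=\frac14\Xi(v)^2+\frac14\Xi(iv)^2-\frac12\|v\|^2$, this number is given by Lemma \ref{L2}. In particular it is continuous in $\theta,s_1,\dots,s_L$.

\begin{lem}[Reduction to finitely many squares]\label{L3}
We have $\mathsf G=\sup\mathsf G_{\mathbf v,L}$, the supremum being over all $L$ and all admissible $\mathbf v$. Hence $\mathsf G$ is lower semicontinuous under convergence of $\theta$ and of each $s_l$.
\end{lem}

\begin{proof}
Clearly $\mathsf G\geq\mathsf G_{\mathbf v,L}$. Let $\eps>0$. Since $h$ is injective on $\hh_+$, there is an interval $I=[t_0,t_*)$ with $0<t_0<1$ such that $\sum_l\|(1-1_I(h))s_l\|^2\leq\eps$. Choose $L$ with $\sum_{l>L}\|s_l\|^2\leq\eps t_0$. Divide $I$ into finitely many intervals $I_i=[t_i,t_{i+1})$ with $t_{i+1}\leq(1+\eps)t_i$. Let $P_i$ project onto the span of the vectors $1_{I_i}(h)s_l$, $l\leq L$, and put $P=\sum P_i$ and $h_-=\sum t_iP_i$. Then $h_-=\sum|v_j\ra\la v_j|$ for an admissible family in the range of $P$. Moreover $PhP\leq(1+\eps)h_-$, and $Ps_l=1_I(h)s_l$ for $l\leq L$.

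We test with vectors in the Fock space over the range of $P$. There, as forms,
\[
\Xi(s_l)^2=\Xi(Ps_l)^2+\|(1-P)s_l\|^2,\qquad\sum_{l>L}\Xi(s_l)^2\leq\eps\big(4\,\dG(h_-)+2\big).
\]
Therefore $\mathsf G(\theta,\bs)\leq(1+C_\theta\eps)\mathsf G_{\mathbf v,L}(\theta,P\bs)+2\eps$. The matrices $\Omega$ belonging to $P\bs$ and to $\bs$ differ only by the block $\frac12\im\la s_l,(1-P)s_{l'}\ra$, whose trace norm is at most $\eps$. So $\mathsf G_{\mathbf v,L}(\theta,P\bs)\leq\mathsf G_{\mathbf v,L}(\theta,\bs)+\eps$.
\end{proof}

\subsection{Removal of the cutoff}

\begin{lem}[The limit $\kappa\to\infty$]\label{L4}
$\mathsf E(1,\infty)$ is finite. If $\theta_\kappa\to1$, then $\liminf_{\kappa\to\infty}\mathsf E(\theta_\kappa,\kappa)\geq\mathsf E(1,\infty)$.
\end{lem}

\begin{proof}
Let $\Lambda\geq1$ and $P=1(h\leq\Lambda)$. By (\ref{decay}) and (\ref{ball}),
\[
\Tr PKP\leq C\int\min\{1,\Lambda/|q|^2\}\,d\nu\leq C\Lambda^{1/2}.
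\]
Write $s_l=s_l^\kappa$ and $t_l=(1-P)s_l$. A dyadic summation of the last bound, together with (\ref{parseval}), gives
\[
\sum_l\|h^{-1/2}t_l\|^2\leq C\Lambda^{-1/2},\qquad\sum_l|t_l\ra\la t_l|\leq C(1-P)\leq Ch/\Lambda,
\]
uniformly in $\kappa$. We expand
\[
\Xi(s_l)^2-\|s_l\|^2=\Xi(Ps_l)^2-\|Ps_l\|^2+2\Xi(Ps_l)\Xi(t_l)+2a^*(t_l)a(t_l)+2\re a(t_l)^2 .
\]
With $\eps=\Lambda^{-3/4}$, the mixed terms sum to at least $-\eps\sum\Xi(Ps_l)^2-C\Lambda^{-1/4}\dG(h)$. The kernel $\sum_lh^{-1/2}t_l\otimes t_l$ has norm at most $C\Lambda^{-1/4}$. By the Cauchy--Schwarz inequality, the expectation of $\sum_la(t_l)^2$ is therefore bounded in modulus by
\[
C\Lambda^{-1/4}\la\dG(h)\ra^{1/2}\la\dG(1-P)+1\ra^{1/2}\leq C\Lambda^{-1/4}\la\dG(h)+1\ra .
\]
Since also $\eps\,\mathsf G(\cdot,P\bs)\leq C\Lambda^{-1/4}$, we obtain for large $\Lambda$
\[
\mathsf E(\theta,\kappa)\geq\mathsf G(\theta-C\Lambda^{-1/4},P\bs^\kappa)-\tfrac12\Tr PKP-C\Lambda^{-1/4}.
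\]
So $\mathsf E(\theta,\infty)$ is finite for all $\theta>0$. It is concave in $\theta$, hence continuous. Testing $\HB(\theta,\infty)$ on the Fock space over $P\hh_+$ shows that $\mathsf G(\theta,P\bs^\infty)-\frac12\Tr PKP\geq\mathsf E(\theta,\infty)$. By the lower semicontinuity in Lemma \ref{L3},
\[
\liminf_{\kappa\to\infty}\mathsf E(\theta_\kappa,\kappa)\geq\mathsf E(1-C\Lambda^{-1/4},\infty)-C\Lambda^{-1/4}.
\]
Now let $\Lambda\to\infty$.
\end{proof}

\subsection{The hyper-strong case}

\begin{prop}[Bogoliubov energy for $\beta=\infty$]\label{P2}
For all $\lambda>0$ we have $e^{\rm B}(\lambda,\infty)=\EB_\infty(\lambda)$.
\end{prop}

\begin{proof}
{\it Step 1: Reduction to a determinant.} Here $h$ and $K=Q\rho Q$ are real. Put $r_t=h/(h^2+t^2)$ and $A_t=2r_t^{1/2}Kr_t^{1/2}$. For real matrices $h>0$, $K\geq0$, the ground state energy of (\ref{bog}) is $\frac12\Tr[(h^2+2h^{1/2}Kh^{1/2})^{1/2}-h-K]$. Using $\int_0^\infty\ln(1+v/t^2)dt=\pi\sqrt v$, this reads
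\begin{equation}\label{rpa}
\infspec\HB=\frac1{2\pi}\int_0^\infty\Tr\big[\ln(1+A_t)-A_t\big]dt .
\end{equation}
The formula extends to the compression of $h$ and $K$ to $\{\Lambda^{-1}\leq h\leq\Lambda\}$. Indeed, there we can approximate $h$ in norm by step functions of $h$, and $K$ in trace norm by operators of finite rank. As $\Lambda\to\infty$, the left side converges by density and the right side by monotone convergence. So (\ref{rpa}) holds in our case.

Let $h_0=-\partial_z^2+k^2$ and $r_t^0=h_0/(h_0^2+t^2)$. Since $h-h_0=\rho-\delta$ is a finite measure, the resolvent identity gives $\|r_t-r_t^0\|_1\leq Ct^{-3/2}$ for $t\geq1$. By the spectral theorem,
\[
\int_0^M(r_t-r_t^0)\,dt=-\frac\pi2|\varphi\ra\la\varphi|-\int_M^\infty(r_t-r_t^0)\,dt .
\]
Hence $\pi^{-1}\int_0^\infty\Tr u(r_t-r_t^0)u\,dt=-D[\rho]/m$. Let $\zeta=\sqrt{k^2+it}$, with $\re\zeta>0$. Then $2\Tr ur_t^0u=m\re\zeta^{-1}$, and we conclude that
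\begin{equation}\label{eBdet}
e^{\rm B}(\lambda,\infty)=\frac1{2\pi}\int_0^\infty\big[\ln\Delta(t)-m\re\zeta^{-1}\big]dt,\qquad\Delta(t)=\det(1+2ur_tu).
\end{equation}

{\it Step 2: The determinant.} Since $2r_t=(h+it)^{-1}+(h-it)^{-1}$, $\Delta$ is the perturbation determinant of the system
\begin{equation}\label{bdg}
(h+it)U+\rho(U+V)=0,\qquad(h-it)V+\rho(U+V)=0
\end{equation}
relative to the system without the terms $\rho(U+V)$. It factors into an odd and an even part. These are problems on $z>0$, with boundary conditions $\mathsf bF=0$, where $\mathsf bF=F(0)$ and $\mathsf bF=F'(0)+\frac12F(0)$ respectively.

By the Jost--Pais formula \cite{JP,GM}, each factor equals $\det\mathsf bF/\det\mathsf bF_0$. Here the columns of $F$ and $F_0$ are the decaying solutions of the two systems, normalized to have the same asymptotics at $+\infty$. (For a perturbation of compact support this holds because the Green function is a Volterra kernel plus a kernel of rank two. Our case follows by truncation, since $\rho\in L^1$ and both components decay at the same rate.)

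On $z>0$ let $s=-u'/u$ and $p=\rho/2$. By (\ref{uHS}),
\[
p=s^2-k^2,\quad s'=-p,\quad p'=-2sp,\quad s(0)=\tfrac12,\quad h=-\partial_z^2+2p+k^2 .
\]
Differentiation shows that the following vectors solve (\ref{bdg}) and the uncoupled system, respectively:
\[
e^{-\zeta z}\big((\zeta+s)^2,\ p\big),\qquad e^{-\zeta z}\big((\zeta+s)(\zeta+k),\ 0\big).
\]
The first is the analogue of Kaup's solution for the bright soliton \cite{Ka}. The second columns of $F$ and $F_0$ are obtained by complex conjugation and exchange of the components. Applying $\partial_z+s$ to the two vectors gives
\[
-e^{-\zeta z}(\zeta+s)\big(p+it,\ p\big),\qquad-e^{-\zeta z}\big(it(\zeta+k),\ 0\big).
\]
Thus, with $s$ and $p$ taken at $z=0$,
\[
\Delta=\frac{|\zeta+s|^4-p^2}{|\zeta+s|^2|\zeta+k|^2}\cdot\frac{|\zeta+s|^2}{|\zeta+k|^2}.
\]
Put $\sigma=2\re\zeta\in(c,\infty)$. Then $2\im\zeta=\sqrt{\sigma^2-c^2}$, $t=\frac\sigma2\sqrt{\sigma^2-c^2}$, $|\zeta|^2=\frac12\sigma^2-k^2$ and $4p(0)=1-c^2$. This gives
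\begin{equation}
\Delta=\frac{(\sigma+1)(\sigma^2+\sigma+1-c^2)}{\sigma(\sigma+c)^2}.
\end{equation}

{\it Step 3: The integral.} Let $\mathcal R(\sigma)$ be the rational factor in the integrand of (\ref{explicit}). With $m=2(1-c)$ one checks that
\[
-\sigma(\sigma^2-c^2)\frac{d\ln\Delta}{d\sigma}=m\sigma-(1-c^2)\mathcal R(\sigma),\qquad\ln\Delta=\frac m\sigma+O(\sigma^{-3}).
\]
Also $\int_0^t\re\zeta^{-1}dt'=\sqrt{\sigma^2-c^2}$. Integration by parts in (\ref{eBdet}) yields
\[
2\pi e^{\rm B}=\lim_{\sigma\to\infty}\Big(t\ln\Delta-\frac m2\sqrt{\sigma^2-c^2}\Big)-\frac{1-c^2}2\int_c^\infty\frac{\mathcal R(\sigma)\,d\sigma}{\sqrt{\sigma^2-c^2}} .
\]
The limit is zero, which proves the proposition. For $c=0$ the integrand is $\frac1{\sigma+1}+\frac{1-\sigma}{\sigma^2+\sigma+1}$, and its integral is $\pi/\sqrt3$.
\end{proof}

\section{The mean field limit}\label{S4}

For a bounded function $f$ we define the fluctuation operators
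\[
X[f]=Z^{-1/2}\Big(\sum_if(x_i)-Z\int f\rho\Big),\qquad X(q)=X[e^{iqx}].
\]
From $hu=0$ and $\mu m=\mu\lambda$ we get $E_0=\mu\lambda-D[\rho]$. Expanding the square therefore gives
\begin{equation}\label{id}
H-ZE_0=\dG(h)+I[\nu],\qquad I[\nu]=\frac12\int\Big(|X(q)|^2-\frac NZ\Big)d\nu(q).
\end{equation}
In expectation values the integral converges absolutely, by Lemma \ref{L1}.

Except in Subsection \ref{S42}, we consider a sequence $(\lambda_n,\beta_n)$ as in Subsection \ref{S23}, together with $N_n\to\infty$. We write $Z=N_n/\lambda_n$, and for $\beta=\infty$ we choose $\ln M_n=\ell_n/\min\{Z,\ell_n\}^{1/2}$. Our aim is to show that
\begin{equation}\label{aim}
e_n:=\ell_n^{-2}E(N_n,\lambda_n,\beta_n)-ZE_{0,n}\longrightarrow e^{\rm B}(\lambda,\beta).
\end{equation}

\subsection{The upper bound}

\begin{lem}[Upper bound]\label{L5}
$\limsup e_n\leq e^{\rm B}(\lambda,\beta)$.
\end{lem}

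\begin{proof}
The trial states are those of \cite{LNSS}. At fixed $Z$ and $B$ the energy does not increase with the particle number, since particles can be sent to infinity along the field. So we may use $N'=\lfloor m_nZ\rfloor$ particles. Either $N'=N_n$ or $\mu_n=0$, and hence (\ref{id}) holds with $N'$ in place of $N$.

Let $V$ be spanned by $u$ and finitely many $\psi_j\in C_c^\infty(\R^d)$. Let $\Phi$ be a unit vector with bounded particle number in the Fock space over $QV$. By density, such vectors suffice to compute $\infspec\HB$. Under the map $u\mapsto u_n$, $\psi_j\mapsto\psi_j^{(n)}$, the scalar products and the matrix elements of $h_n$ converge, by Proposition \ref{P1} and $h_nu_n=0$. Orthonormalization gives isometries $J_n:V\to L^2(\R^3)$ with
\[
J_n\varphi=\varphi_n,\qquad\|J_n\psi-\psi^{(n)}\|\to0,\qquad J_n^*h_nJ_n\to P_VhP_V .
\]
Complete each component of $\Phi$ to an $N'$-particle vector by adding particles in the state $\varphi$, and apply $J_n^{\otimes N'}$. In this trial state $\la\dG(h_n)\ra\to\la\Phi,\dG(h)\Phi\ra$.

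Let $A=J_n^*e^{iqx}J_n$. Then $\|A\|\leq C/\la q\ra$ by (\ref{decay}), and $\hat\rho_n(q)=m_n\la\varphi,A\varphi\ra$. Since the number of excitations is bounded and $|N'-m_nZ|\leq1$,
\begin{align*}
\la|X(q)|^2-N'/Z\ra&=Z^{-1}\big\la|\dG(A)-Z\hat\rho_n(q)|^2-\dG(A^*A)\big\ra\\
&=\big\|\big(a^*(QAu)+a(QA^*u)\big)\Phi\big\|^2-\|Au\|^2+o(1)\|A\|^2 .
\end{align*}
By (\ref{nuconv}) and (\ref{ball}) we can pass to the limit in the $\nu_n$-integral, with $A$ replaced by $P_Ve^{iqx}P_V$. In the limit $\|Au\|^2=\|QAu\|^2+|\hat\rho|^2/m$. So the expectation of (\ref{id}) tends to $\la\Phi,\HB\Phi\ra-D[\rho]/m$.
\end{proof}

\subsection{Large momenta}\label{S42}

\begin{lem}[Large momenta]\label{L6}
For all $N\geq1$, $0\leq\beta<\infty$ and $\kappa\geq1$,
\[
I[\nu^\kappa]\geq-C\kappa^{-1/4}\big(\dG(h)+1\big).
\]
\end{lem}

\begin{proof}
Let $\eps=\kappa^{-1/4}$ and $v=\int e^{iqx}d\nu^\kappa$. By (\ref{tail}), all translates of $\pm v$ are bounded by $C\eps S^2$. Put $P=1(h\leq1)$ and $\bar P=1-P$. Then $\bar P\leq h$, $\bar PS^2\leq2h$ and $PS^2\leq2$. In
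\[
I[\nu^\kappa]=Z^{-1}\sum_{i<j}v_{ij}-\dG(v*\rho)+\frac Z2\int|\hat\rho|^2d\nu^\kappa
\]
we insert $P+\bar P$ on both sides, for each particle involved. There are three types of terms.

{\it Terms with at most one $\bar P$, including the constant.} Let $A=Pe^{iqx}P$ and $F=Pe^{iqx}\bar P$, and put $Y=Z^{-1/2}(\dG(A)-Z\hat\rho)$ and $Y'=Z^{-1/2}\dG(F)$. Since $\nu^\kappa$ is even, these terms add up to
\[
\frac12\int\Big[Y^*Y+2Y^*Y'+2Y'^*Y-Z^{-1}\dG(A^*A+2A^*F+2F^*A)\Big]d\nu^\kappa .
\]
The sum of the first three terms is at least $-4Y'^*Y'\geq-4\lambda\,\dG(F^*F)$. Moreover $A^*A+2A^*F+2F^*A\leq3A^*A+2F^*F$. By (\ref{decay}), $A^*A\leq C/|q|^2$ and $F^*F\leq Ch/|q|^2$. By (\ref{ball}), $\int|q|^{-2}d\nu^\kappa\leq C/\kappa$. So these terms are bounded below by $-C\kappa^{-1}(\dG(h)+1)$.

{\it Terms with a $\bar P$ on each side.} We have $\bar P(v*\rho)\bar P\leq C\eps h$ and
\[
(1-P_iP_j)v_{ij}(1-P_iP_j)\geq-C\eps(1-P_iP_j)S_i^2\geq-C\eps(2h_i+h_j).
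\]
These terms contribute at least $-C\eps\,\dG(h)$.

{\it The terms $\bar P_i\bar P_jv_{ij}P_iP_j$ and their adjoints.} We use the symmetrization argument of Pickl \cite{Pi}. Let $\Psi$ be a symmetric unit vector. Put $\Psi'=S_1P_1\Psi$ and $R_j=\bar P_jS_1^{-1}v_{1j}S_1^{-1}P_j$, so that $\|R_j\|\leq C\eps$. The expectation of these terms is
\[
\lambda\re\Big\la S_1\bar P_1\Psi,\sum_{j\geq2}R_j\Psi'\Big\ra .
\]
For $j\neq j'$ we have $\la R_j\Psi',R_{j'}\Psi'\ra=\la R_j\bar P_{j'}\Psi',R_{j'}\bar P_j\Psi'\ra$. Hence
\[
\Big\|\sum_{j\geq2}R_j\Psi'\Big\|^2\leq C\eps^2\big(N+N^2\|\bar P_2\Psi\|^2\big)\leq C\eps^2N\la\dG(h)+1\ra .
\]
Since $\|S_1\bar P_1\Psi\|^2\leq2\la\dG(h)\ra/N$, the lemma follows.
\end{proof}

With $\theta_\kappa=1-C\kappa^{-1/4}$, we have shown that
\begin{equation}\label{low}
H-ZE_0\geq\theta_\kappa\dG(h)+I[\nu_\kappa]-C\kappa^{-1/4}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
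Fix $\kappa$ with $\theta_\kappa\geq\frac12$. By (\ref{ball}), $I[\nu_\kappa]\geq\frac12\int|X|^2d\nu_\kappa-C\kappa$. This gives the lower bound, and (H3) is the upper bound.
\end{proof}

From now on $\Psi_n$ is a symmetric unit vector whose energy is within $1/n$ of the infimum, and $\la\cdot\ra$ is the expectation in it. The argument just given shows that
\begin{equation}\label{apriori}
\la\dG(h_n)\ra\leq C,\qquad\int\la|X(q)|^2\ra\,d\nu_{n,\kappa}\leq C_\kappa\quad\text{for every }\kappa .
\end{equation}

\subsection{The self-energy}\label{S43}

The term subtracted in $I[\nu_{n,\kappa}]$ is proportional to $\lambda_n$. We now replace $\lambda_n$ by $m$. For this we decompose the interaction into non-negative localized pieces, as Fefferman and de la Llave \cite{FL} and Bach \cite{Ba} do with balls.

Fix $\kappa$ and let $W_n(x)=\int e^{iqx}d\nu_{n,\kappa}$. Inserting $1/v=\int_0^\infty e^{-tv}dt$ in the density of $\nu_n$ gives
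\[
W_n(x)=\int e^{-|\Lambda_tx|^2/2}d\tau(t).
\]
Here $\tau$ is a positive measure of mass $W_n(0)\leq C\kappa$, and the $\Lambda_t$ are diagonal matrices with $\|\Lambda_t\|\leq\kappa$. Both depend on $n$. For $\alpha=(t,\xi)$, $\xi\in\R^3$, put
\[
g_\alpha(x)=e^{-|\Lambda_tx-\xi|^2},\qquad d\alpha=(2/\pi)^{3/2}d\tau\,d\xi .
\]
Then $W_n(x-x')=\int g_\alpha(x)g_\alpha(x')d\alpha$. Moreover,
\begin{equation}\label{far}
\int_{|\xi|>R}g_\alpha(x)\,d\alpha\leq\vartheta_R(x),
\end{equation}
with functions $\vartheta_R$ that are independent of $n$, uniformly bounded, and tend to zero locally uniformly as $R\to\infty$. We write $\eps_R$ for numbers, independent of $n$, that tend to zero as $R\to\infty$.

\begin{lem}[Self-energy]\label{L7}
As $n\to\infty$,
\[
\la I[\nu_{n,\kappa}]\ra\geq\frac12\int_{|\xi|\leq R}\la X[g_\alpha]^2\ra\,d\alpha-\frac m2\nu_\kappa(\R^d)-\eps_R-o(1).
\]
\end{lem}

\begin{proof}
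We have
\[
2I[\nu_{n,\kappa}]=\int\Big(X[g_\alpha]^2-Z^{-1}\sum_ig_\alpha(x_i)^2\Big)d\alpha .
\]
Put $s=\sum_ig_\alpha(x_i)$ and $\bar s=Z\int g_\alpha\rho_n$. Then $\sum_ig_\alpha(x_i)^2\leq\min\{s,s^2\}$, and
\[
(s-\bar s)^2-\min\{s,s^2\}\geq-2\bar s .
\]
This is obvious for $s\leq1$, and for $s\geq1$ the difference of the two sides is $(\bar s-s+1)^2+s-1$. So the region $|\xi|>R$ contributes at least $-2\int\vartheta_R\rho_n\geq-\eps_R-o(1)$, by Proposition \ref{P1}.

For $|\xi|\leq R$ we write $Z^{-1}\sum_ig_\alpha(x_i)^2=\int g_\alpha^2\rho_n+Z^{-1/2}X[g_\alpha^2]$. The first term integrates to at most $m_nW_n(0)$, which tends to $m\nu_\kappa(\R^d)$. For the second term, $\int g_\alpha(x)^2g_\alpha(x')^2d\alpha=2^{-3/2}W_n(\sqrt2(x-x'))$, and the homogeneity of $\nu_n$ gives
\[
\int X[g_\alpha^2]^2d\alpha=\frac14\int|X(q)|^2d\nu_{n,\sqrt2\kappa}.
\]
The set $\{|\xi|\leq R\}$ has bounded measure. By (\ref{apriori}), the second term therefore contributes $O(Z^{-1/2})$.
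\end{proof}

\subsection{Condensation}

Let $\gamma_n$ be the one-particle density matrix of $\Psi_n$, normalized by $\Tr\gamma_n=\lambda_n$. Call a bounded sequence of one-particle operators $A_n$ {\it null} if $\Tr\gamma_nA_n^*A_n\to0$. This property is preserved under sums and under multiplication from the left by bounded sequences. For a null sequence,
\begin{equation}\label{null}
Z^{-1}\|\dG(A_n)\Psi_n\|\to0,\qquad Z^{-1}\|\dG(A_n^*)\Psi_n\|\to0 ,
\end{equation}
because $\dG(A)^*\dG(A)\leq N\dG(A^*A)$ and $[\dG(A),\dG(A^*)]\leq N\|A\|^2$.

If $A$ is compact and $A\varphi=0$, then $A^{(n)}$ is null. Indeed, $A$ is a norm limit of operators $AF(h)$ with $F\in C_c((0,\infty))$. By (\ref{res}) we may replace $(AF(h))^{(n)}$ by $A^{(n)}F(h_n)$, and $F(h_n)$ is null since $\Tr\gamma_nh_n\leq C/Z$.

Let $P_0=|\varphi\ra\la\varphi|^{(n)}$ and $\mathcal N=Z^{-1}\dG(P_0)$. For $\beta=\infty$ this counts the particles with longitudinal wave function $\varphi$ in any of the orbitals $j\leq M_n$.

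\begin{lem}[Condensation]\label{L8}
$\|(\mathcal N-m)\Psi_n\|\to0$.
\end{lem}

\begin{proof}
Let $f(x)=e^{-|x|^2}$ on $\R^d$. By Rellich's theorem, there are finite rank projections $\Theta$ for which $((1-\Theta)fQ)^{(n)}(1+T_n)^{-1/2}$ has arbitrarily small norm, uniformly in $n$. Since $\Tr\gamma_nT_n\leq C$ and $(\Theta fQ)^{(n)}$ is null, $(fQ)^{(n)}$ is null. Now
\[
f=\la\varphi,f\varphi\ra\,|\varphi\ra\la\varphi|+fQ+\big(|\varphi\ra\la\varphi|fQ\big)^* .
\]
By (\ref{null}), it suffices to prove that
\begin{equation}\label{lln}
\Big\|\Big(Z^{-1}\dG(f^{(n)})-\int f\rho\Big)\Psi_n\Big\|\to0 .
\end{equation}
The function $f_r(x)=\exp(-|y|^2/r^2-z^2)$ on $\R^3$ is the Fourier transform of the probability density $p_r(q)=(4\pi)^{-3/2}r^2e^{-(r^2|q_\perp|^2+q_z^2)/4}$. Hence $X[f_r]^2\leq\int|X(q)|^2p_r(q)dq$. If $\beta<\infty$, then $p_1dq$ is bounded by a constant times $\nu_{n,\sqrt8}$, and (\ref{lln}) follows from (\ref{apriori}).

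Let $\beta=\infty$. For $1\leq r\leq1/\eta_n$ we have $2(r^2|q_\perp|^2+q_z^2)\geq|q|^2+r^2(|q_\perp|^2+\eta_n^2q_z^2)$. Integration over $r$ gives
\[
\int_1^{1/\eta_n}\la X[f_r]^2\ra\frac{dr}r\leq C\ell_n\int\la|X(q)|^2\ra\,d\nu_{n,\sqrt8}\leq C\ell_n .
\]
So there are $r'\in[M_n^{1/8},M_n^{1/4}]$ and $r\in[M_n,M_n^2]$ at which the expectation is at most $C\ell_n/\ln M_n\leq C\sqrt Z$. Both $\int f_r\rho_n$ and $\int f_{r'}\rho_n$ tend to $\int f\rho$. Thus (\ref{lln}) holds with $f_r$ or $f_{r'}$ in place of $f^{(n)}$. In particular, $\Tr\gamma_n(f_r-f_{r'})\to0$.

It remains to show that $f_r-f^{(n)}$ is null. Let $\Pi$ project onto the lowest Landau band, and let $\Pi'=\Pi-\Pi_n$. The projection $1-\Pi\leq C\eta_n^2T_n$ is null. The operator $\Pi e^{-|y|^2/r^2}\Pi$ is diagonal in the $\chi_j$, with entries $(1+2/(\omega_nr^2))^{-j-1}$. Hence $\|(f_r-f^{(n)})\Pi_n\|\to0$ and $\|\Pi'f_{r'}\Pi'\|\to0$. Finally $f^{(n)}\Pi'=0$, and
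\[
\Pi'f_r^2\Pi'\leq\Pi'f_r\Pi'\leq\Pi(f_r-f_{r'})\Pi+o(1).
\]
The trace of the right side against $\gamma_n$ tends to zero, so $f_r\Pi'$ is null.
\end{proof}

\subsection{The lower bound}

\begin{lem}[Lower bound]\label{L9}
$\liminf e_n\geq e^{\rm B}(\lambda,\beta)$.
\end{lem}

\begin{proof}
Fix a large $\kappa$, an admissible family $\mathbf v$, and numbers $L$, $R$ and $\eps>0$. We construct $N$-particle operators whose commutators have, in the limit, the same expectations as those of $a(v_j)$ and $\Xi(s_l^\kappa)$.

{\it Step 1: The interaction.} Consider the real Hilbert space of functions $G\in L^2(\nu_n)$ with $G(-q)=\overline{G(q)}$. The vectors $\mathsf e_x(q)=e^{iqx-|q|^2/2\kappa^2}$ in it have the scalar products $W_n(x-x')$. So there is a partial isometry $U$ into $L^2(d\alpha)$, isometric on their span, with $(U\mathsf e_x)(\alpha)=g_\alpha(x)$. The functions $G_{n,l}=1_{\mathcal C_n}G_l$, $l\leq L$, are asymptotically orthonormal. Define the real, uniformly bounded functions
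\[
f_{n,l}(x)=\int_{|\xi|\leq R}(UG_{n,l})(\alpha)\,g_\alpha(x)\,d\alpha
\]
and put $X_l=X[f_{n,l}]$. By Bessel's inequality,
\begin{equation}\label{bessel}
\sum_{l\leq L}X_l^2\leq(1+o(1))\int_{|\xi|\leq R}X[g_\alpha]^2d\alpha .
\end{equation}
By (\ref{far}), $|f_{n,l}(x)-\la G_{n,l},\mathsf e_x\ra|^2\leq C\vartheta_R(x)$. If $\beta<\infty$, then $\la G_{n,l},\mathsf e_x\ra\to f_l^\kappa(x)$ uniformly. If $\beta=\infty$, the same holds on the axis $y=0$. In that case $|f_{n,l}(y,z)-f_{n,l}(0,z)|^2\leq C\int|e^{iq_\perp y}-1|^2d\nu_{n,\kappa}$, and by (\ref{flat}) the compression of the right side by $\Pi_n$ tends to zero. In both cases, for each fixed $A$ of finite rank,
\begin{equation}\label{mult}
\limsup_n\|A^{(n)}f_{n,l}-(Af_l^\kappa)^{(n)}\|\leq\eps_R .
\end{equation}

{\it Step 2: The operator $\dG(h_n)$.} Let $\psi_j=h^{-1/2}v_j$, so that $\sum|\psi_j\ra\la\psi_j|\leq1$. Choose $F\in C_c((0,\infty))$ with $0\leq F(t)\leq\sqrt t$ and $F(h)\psi_j=v_j$. Put
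\[
A_j=|\varphi\ra\la\psi_j|^{(n)}F(h_n),\qquad B_j=(mZ)^{-1/2}\dG(A_j).
\]
Then $\sum A_j^*A_j\leq h_n$, each $A_j$ is null, and $\|A_j-|\varphi\ra\la v_j|^{(n)}\|\to0$ by (\ref{res}).

Let $0\leq g\leq1$ be smooth, with $g(m)=1$ and support in $(0,(1+\eps)m)$. Put $\Psi_n'=g(\mathcal N)\Psi_n$. By Lemma \ref{L8}, $\|\Psi_n'-\Psi_n\|\to0$. Since $A_j=P_0A_j$, the Cauchy--Schwarz inequality gives, for every vector $\Phi$,
\[
|\la g(\mathcal N)\Phi,\dG(A_j)\Psi_n\ra|^2\leq Z\la\Phi,\mathcal Ng(\mathcal N)^2\Phi\ra\,\la\dG(A_j^*A_j)\ra .
\]
Hence $\sum_j\|g(\mathcal N)B_j\Psi_n\|^2\leq(1+\eps)\la\dG(h_n)\ra$. For bounded $A$ we have $\|[\dG(A),\mathcal N]\|\leq2\lambda_n\|A\|$. Writing $g$ as a Fourier integral, we see that the commutators of $g(\mathcal N)$ with $B_j$ and $X_l$ have norm $O(Z^{-1/2})$. With (\ref{apriori}) we conclude that
\begin{equation}\label{cut}
\sum_j\|B_j\Psi_n'\|^2\leq(1+\eps)\la\dG(h_n)\ra+o(1),\qquad\|X_l\Psi_n'\|^2\leq\la X_l^2\ra+o(1).
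\end{equation}

{\it Step 3: The commutators.} The commutators of the $B_j$, $B_j^*$ and $X_l$ are uniformly bounded operators, so we may evaluate them in $\Psi_n$ instead of $\Psi_n'$. Terms with a null factor on the right vanish in the limit, and $\Tr\gamma_nP_0\to m$. With (\ref{mult}) we find
\begin{align*}
\la[B_j,B_{j'}^*]\ra&=m^{-1}\Tr\gamma_nA_jA_{j'}^*+o(1)=\la v_j,v_{j'}\ra+o(1),\\
\la[B_j,X_l]\ra&=m^{-1/2}\Tr\gamma_nA_jf_{n,l}+o(1)=\la v_j,s_l^\kappa\ra+O(\eps_R)+o(1),
\end{align*}
as well as $\la[B_j,B_{j'}]\ra\to0$ and $[X_l,X_{l'}]=0$. Since the $s_l^\kappa$ are real, these are the commutators of $a(v_j)$ and $\Xi(s_l^\kappa)$, up to the stated errors.

Write $B^*B=(\re B)^2+(\im B)^2-\frac12[B,B^*]$. We apply the first part of Lemma \ref{L2} to the operators $\sqrt{\theta_\kappa}\re B_j$, $\sqrt{\theta_\kappa}\im B_j$ and $X_l/\sqrt2$, and the second part to (\ref{Gfin}). This gives
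\[
\theta_\kappa\sum_j\|B_j\Psi_n'\|^2+\frac12\sum_{l\leq L}\|X_l\Psi_n'\|^2\geq\mathsf G_{\mathbf v,L}(\theta_\kappa,\bs^\kappa)-\eps_R-o(1).
\]

{\it Step 4: The limits.} Combine the last inequality with (\ref{low}), Lemma \ref{L7}, (\ref{bessel}) and (\ref{cut}). Let $n\to\infty$, then $R\to\infty$ and $\eps\to0$, and take the supremum over $\mathbf v$ and $L$. By Lemma \ref{L3},
\[
\liminf e_n\geq\mathsf G(\theta_\kappa,\bs^\kappa)-\frac m2\nu_\kappa(\R^d)-C\kappa^{-1/4}.
\]
By (\ref{parseval}), $m\nu_\kappa(\R^d)=\sum_l\|s_l^\kappa\|^2+m^{-1}\int|\hat\rho|^2d\nu_\kappa$. So the right side is at least $\mathsf E(\theta_\kappa,\kappa)-D[\rho]/m-C\kappa^{-1/4}$. Lemma \ref{L4} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T2} and \ref{T3}]
Lemmas \ref{L5} and \ref{L9} prove (\ref{aim}) for every sequence with $N_n\to\infty$ and $(\lambda_n,\beta_n)\to(\lambda,\beta)\in(0,\infty)\times[0,\infty]$. Every point of this set is the limit of such a sequence, so a diagonal argument shows that $e^{\rm B}$ is continuous on it. Consequently $e_n-e^{\rm B}(\lambda_n,\beta_n)\to0$ along every such sequence. Since $[0,\infty]$ is compact, this is the uniform statement of Theorem \ref{T2}. The case $\beta=\infty$ of (\ref{aim}), together with Proposition \ref{P2}, is Theorem \ref{T3}.
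\end{proof}

\end{document}
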